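\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Shimura's Domain of Positivity]
{Shimura's Domain of Positivity for the Unitary Groups and for Hermitian Symmetric Spaces of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the set of spectral parameters at which all of Shimura's invariant differential operators for $U(p,q)$ have nonnegative eigenvalues. In rank $n$, it is mapped homeomorphically onto $[0,\infty)^n$ by $n$ explicit determinants of gamma functions. The corresponding set is also found for every Hermitian symmetric space of rank two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
In connection with nearly holomorphic automorphic forms, Shimura \cite{shi} introduced a family of invariant differential operators on a Hermitian symmetric space of noncompact type. They are labeled by partitions and, up to sign, have the form $\mathcal{D}^*\mathcal{D}$. Their eigenvalues are therefore nonnegative on every spherical unitary representation, and in particular on Maass cusp forms. Shimura asked for their domain of positivity, that is, the set of spectral parameters at which all the eigenvalues are nonnegative. After earlier work of Zhang \cite{zha}, the eigenvalues were identified by Sahi and Zhang \cite{sah-zha} with Okounkov's interpolation polynomials of type $BC$ \cite{oko,rai,koo}. This describes the domain by an infinite system of polynomial inequalities. Sahi and Zhang went on to study its real points in rank two, notably for $U(p,2)$, where a limit of the one-row polynomials contributes a transcendental piece to the boundary. As far as we know, the system has not been solved for any space of rank three or more.

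Here we solve it for all groups $U(p,q)$, complex spectral parameters included. In rank $n$ the domain turns out to be a curved orthant. Its $n$ walls lie in the zero loci of Hankel determinants built from the function $1/\Gamma(\alpha+x)\Gamma(\alpha-x)$, and these determinants form a global system of coordinates on it. For the proof we read the Pieri formula of the interpolation polynomials as a difference equation in the partition. On rectangular partitions it becomes a discrete Toda equation, which obeys a maximum principle. The Hankel determinants are the boundary values of this equation at infinity. A simpler use of the Pieri formula settles all spaces of rank two. We do not treat the remaining irreducible cases $Sp(n,\mathbb{R})$ ($n\geq 3$), $SO^*(2m)$ ($m\geq 6$) and $E_{7(-25)}$.

Our main theorem is modeled on Rietsch's parametrization of totally nonnegative unipotent Toeplitz matrices by their corner minors \cite{rie1,rie2}. The difference equation is a form of Rutishauser's quotient-difference scheme \cite{rut}, and it is closely related to the critical point equation for the mirror of a Grassmannian \cite{mar-rie}. The use of Pieri formulas for interpolation polynomials as harmonicity conditions goes back to Borodin and Olshanski \cite{bor-ols}. The additional difficulties in our setting are that the grid is infinite and that the boundary values degenerate on the walls.

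Section \ref{sec2} collects what we need about the interpolation polynomials. The result for $U(p,q)$ is formulated in Section \ref{sec3}, and Section \ref{sec4} contains its proof. The spaces of rank two are the subject of Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Eigenvalues of the Shimura operators}
Consider an irreducible Hermitian symmetric space of noncompact type and rank $n$, whose short, medium and long restricted roots have multiplicities $2b$, $2\tau$ and $1$. Put
\begin{equation*}
\alpha:=\tfrac{1}{2}(b+1),\qquad \rho_i:=\alpha+(n-i)\tau\quad (i=1,\ldots,n).
\end{equation*}
For $U(n+b,n)$ one has $\tau=1$. The spectral parameter $x\in\mathbb{C}^n$, defined up to permutations and sign changes, is scaled so that the trivial representation corresponds to $x=\rho$. We write $\|x\|^2:=\sum_i|x_i|^2$. All partitions have at most $n$ parts.

The interpolation polynomial $P_\lambda(x;\alpha)$ is the unique symmetric polynomial of degree $|\lambda|$ in $x_1^2,\ldots,x_n^2$ in which $x^{2\lambda}$ has coefficient $1$ and which vanishes at $\mu+\rho$ for all partitions $\mu\neq\lambda$ with $|\mu|\leq|\lambda|$ \cite{oko,koo}. By the main theorem of \cite{sah-zha}, the eigenvalue at $x$ of the nonnegative Shimura operator with label $\lambda$ is a positive multiple of
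\begin{equation*}
Q_\lambda(x;\alpha):=(-1)^{|\lambda|}P_\lambda(x;\alpha).
\end{equation*}
The domain of positivity is thus
\begin{equation}\label{D}
D=D_n(\alpha):=\{x\mid Q_\lambda(x;\alpha)\geq 0\ \text{for all}\ \lambda\}.
\end{equation}
From now on $\alpha$ and $\tau$ are arbitrary positive numbers.

We identify $x$ with the polynomial
\begin{equation*}
\Pi(u):=\prod_{i=1}^n(u-u_i),\qquad u_i:=-x_i^2 .
\end{equation*}
The values $Q_{(1^j)}$, $j=1,\ldots,n$, are obtained from the coefficients of $\Pi$ by an invertible real affine transformation. So all $Q_\lambda$ are real precisely when $\Pi$ is real. We assume this throughout, and view $D$ as a closed subset of the space $\mathbb{R}^n$ of real monic polynomials of degree $n$.

Let
\begin{equation*}
a_m:=(\alpha+m)^2,\qquad \pi_m:=\prod_{i=1}^n(a_m-x_i^2)\qquad (m=0,1,2,\ldots).
\end{equation*}
The vanishing conditions imply the shift formula and the Pieri formula \cite{oko,rai,koo}
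\begin{subequations}
\begin{align}
Q_{\lambda+(1^n)}(x;\alpha)&=\pi_0\,Q_\lambda(x;\alpha+1),\label{shift}\\
\sum_{i=1}^n\bigl((\lambda_i+\rho_i)^2-x_i^2\bigr)\,Q_\lambda(x;\alpha)&=\sum_{\mu}c_{\lambda,\mu}\,Q_\mu(x;\alpha).\label{pieri}
\end{align}
\end{subequations}
Here $\mu$ runs over the partitions obtained by adding a box to $\lambda$, and the $c_{\lambda,\mu}$ are the Pieri coefficients of the monic Jack polynomials. They are positive, and they equal $1$ if $\tau=1$ or if the box is added in the first row. By Eq. \eqref{shift}, $Q_{(m^n)}=\pi_0\cdots\pi_{m-1}$.

\subsection{The determinantal case}
Let $\tau=1$. For entire functions $f_1,\ldots,f_n$ that are real on $\mathbb{R}$, set
\begin{equation*}
[f_1,\ldots,f_n]:=\frac{\det\bigl(f_i(u_k)\bigr)_{1\leq i,k\leq n}}{\det\bigl(u_k^{i-1}\bigr)_{1\leq i,k\leq n}} .
\end{equation*}
This is the determinant of the remainders of $f_1,\ldots,f_n$ modulo $\Pi$ in the basis $1,u,\ldots,u^{n-1}$. It is therefore a real analytic function of $\Pi$, also at polynomials with multiple roots. With $\psi_l(u):=\prod_{0\leq m<l}(u+a_m)$, the eigenvalues are the factorial Schur functions \cite{mac,koo}
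\begin{equation}\label{schur}
Q_\lambda=[\psi_{\lambda_n},\psi_{\lambda_{n-1}+1},\ldots,\psi_{\lambda_1+n-1}]
=\sum_T\prod_{(i,k)\in\lambda}\bigl(u_{T(i,k)}+a_{T(i,k)+k-i-1}\bigr),
\end{equation}
where $T$ runs over the semistandard tableaux of shape $\lambda$ with entries in $\{1,\ldots,n\}$.

For $I=\{l_1<\cdots<l_n\}$ we write $p(I):=[\psi_{l_1},\ldots,\psi_{l_n}]$. Given a set $K$ of size $n-2$ and indices $i_1<i_2<i_3<i_4$ outside $K$, the minors $p_{st}:=p(K\cup\{i_s,i_t\})$ satisfy the Pl\"ucker relation
\begin{equation}\label{plucker}
p_{13}\,p_{24}=p_{12}\,p_{34}+p_{14}\,p_{23}.
\end{equation}

\begin{remark}\label{large}
If $\alpha-1>\|x\|^2$, then $Q_\lambda(x;\alpha)>0$ for all $\lambda$. Indeed, in this case
\begin{equation}\label{angle}
\sum_{i=1}^n\sum_{m\geq0}|\arg(u_i+a_m)|\leq\frac{\pi}{2}\,\|x\|^2\sum_{m\geq 0}\frac{1}{a_m}<\frac{\pi}{2}.
\end{equation}
In each term of the sum \eqref{schur}, a given pair $(i,m)$ labels at most one factor $u_i+a_m$. Hence every term has positive real part.
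\end{remark}

\section{Domain of positivity for the unitary groups}\label{sec3}
In this section and the next, $\tau=1$. Define the entire function
\begin{equation}\label{g}
g(u):=\prod_{m\geq0}\Bigl(1+\frac{u}{a_m}\Bigr),\qquad\text{so that}\qquad g(-x^2)=\frac{\Gamma(\alpha)^2}{\Gamma(\alpha+x)\Gamma(\alpha-x)},
\end{equation}
and the determinants
\begin{equation}\label{R}
R_j(x;\alpha):=[1,u,\ldots,u^{n-j-1},g,ug,\ldots,u^{j-1}g]\qquad (j=0,\ldots,n).
\end{equation}
In particular $R_0=1$ and $R_n=\prod_i g(-x_i^2)$.

\begin{theorem}\label{main:thm}
Let $\tau=1$, $\alpha>0$ and $n\geq1$.
\begin{itemize}
\item[(i)] The map $R:=(R_1,\ldots,R_n)$ is a homeomorphism from the domain of positivity $D$ \eqref{D} onto $[0,\infty)^n$.
\item[(ii)] The domain $D$ is the closure of its interior. The interior is the connected component of $\{\Pi\in\mathbb{R}^n\mid R_1\cdots R_n\neq0\}$ that contains $x=0$.
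\item[(iii)] A point $x$ lies in the interior of $D$ if and only if
\begin{equation}\label{test}
R_j(x;\alpha+m)>0
\end{equation}
for all integers $1\leq j\leq n$ and $0\leq m\leq\|x\|^2+1$.
\end{itemize}
\end{theorem}

For $n=1$ the domain is the half-line $x^2\leq\alpha^2$, on which $R_1=g(-x^2)$ decreases from $\infty$ to $0$. Since $R_1$ is positive on infinitely many other intervals, the inequalities $R_j\geq 0$ alone do not define $D$. For $n=2$ the coordinates are
\begin{equation*}
R_1=\frac{g(-x_2^2)-g(-x_1^2)}{x_1^2-x_2^2},\qquad R_2=g(-x_1^2)\,g(-x_2^2).
\end{equation*}

\begin{remark}
The vertex of the orthant is the parameter $x=\rho$ of the trivial representation. The wall $R_n=0$ consists of the points $(x',\alpha)$ with $x'\in D_{n-1}(\alpha+1)$. Both statements follow from Lemma \ref{alt:lem} below.
\end{remark}

\section{Proof of Theorem \ref{main:thm}}\label{sec4}
The proof is based on the eigenvalues with rectangular labels,
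\begin{equation*}
r_{j,m}:=Q_{(m^j)},\qquad r_{j,0}=r_{0,m}=1 .
\end{equation*}
A pair $(j,m)$ with $1\leq j\leq n$ and $m\geq1$ is called a \emph{node}, and $l=m+n-j$ is its \emph{level}. By Eq. \eqref{schur},
\begin{equation}\label{rect}
\begin{split}
r_{j,m}&=p(\{0,\ldots,n-j-1\}\cup\{l,\ldots,l+j-1\})\\
&=[1,\ldots,u^{n-j-1},\psi_l,\ldots,u^{j-1}\psi_l].
\end{split}
\end{equation}
For $L\geq n$, let $U_L\subset\mathbb{R}^n$ be the open set on which $r_{j,m}>0$ for all nodes of level at most $L$. It contains $x=0$ by Eq. \eqref{schur}. Let
\begin{equation*}
R^L=(R_1^L,\ldots,R_n^L),\qquad R^L_j:=r_{j,L-n+j}/\psi_L(0)^j .
\end{equation*}
Thus $R_j^L$ is the determinant \eqref{R} with $g$ replaced by $\psi_L/\psi_L(0)$. It follows that $R^L\to R$ locally uniformly on $\mathbb{R}^n$ as $L\to\infty$, and that $R(D)\subset[0,\infty)^n$.

\subsection{Total positivity}
We begin with a positivity test of Fekete's type (cf. \cite[Ch. 2]{pin}).

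\begin{lemma}\label{fekete:lem}
Let $N\geq n$ and suppose that $r_{j,N-n+1}>0$ for $j=1,\ldots,n$. If $p(I)>0$ for all $I\subset\{1,\ldots,N\}$, or for all $I\subset\{0,\ldots,N-1\}$, then $p(I)>0$ for all $I\subset\{0,\ldots,N\}$.
\end{lemma}
\begin{proof}
Take the first alternative and let $0\in I$. Let $c$ and $e$ be the smallest and the largest element of $\{0,\ldots,N\}\setminus I$. We use induction on the number of elements of $I$ between $c$ and $e$. If there are none, then $p(I)=r_{j,N-n+1}$ for some $0\leq j<n$, which is positive. Otherwise pick such an element $d$, and apply Eq. \eqref{plucker} to $K=I\setminus\{0,d\}$ and $0<c<d<e$. Then $p_{13}=p(I)$. The minors $p_{24},p_{34},p_{23}$ are positive by assumption, and $p_{12},p_{14}$ are positive by induction. So $p(I)>0$. The second alternative follows by reversing the order of the indices.
\end{proof}

Induction on $N$ now shows that on $U_L$ one has $p(I)>0$ for all $I\subset\{0,\ldots,L\}$. Consequently:
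\begin{equation}\label{limitpoint}
\text{if}\ \Pi_L\in U_L,\ \text{then every limit point of}\ \Pi_L\ \text{as}\ L\to\infty\ \text{lies in}\ D.
\end{equation}

\begin{lemma}\label{alt:lem}
\emph{(a)} Suppose that $\pi_0=0$, so that $\Pi=(u+a_0)\Pi^-$. Then $R_n=0$ and
\begin{equation*}
R_j(\Pi;\alpha)=a_0^{-j}R_j(\Pi^-;\alpha+1)\qquad (j<n).
\end{equation*}
Moreover, $Q_\lambda(\Pi;\alpha)$ equals $Q_\lambda(\Pi^-;\alpha+1)$ if $\lambda_n=0$ and vanishes otherwise. In particular, $\Pi\in D_n(\alpha)$ if and only if $\Pi^-\in D_{n-1}(\alpha+1)$, where $D_0$ is a point.

\emph{(b)} If $\Pi\in D$ and $\pi_0\neq0$, then $R_n>0$ and $Q_\lambda>0$ for all $\lambda$.
\end{lemma}
\begin{proof}
(a) The bracket $[1,(u+a_0)f_2,\ldots,(u+a_0)f_n]$ for $\Pi$ equals the bracket $[f_2,\ldots,f_n]$ for $\Pi^-$. A bracket whose entries all vanish at $-a_0$ is zero. The claims follow from Eqs. \eqref{schur} and \eqref{R}.

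(b) Suppose that $\pi_m=0$ with $m\geq1$ minimal. Evaluation at $-a_m$ is then a linear functional on $\mathbb{R}[u]/(\Pi)$, and its kernel contains $\psi_l$ for $l>m$. Hence
\begin{equation*}
[\psi_l,\psi_{m+1},\ldots,\psi_{m+n-1}]=C\,\psi_l(-a_m)\qquad (0\leq l\leq m)
\end{equation*}
with $C$ independent of $l$. For $l=m$ the left side is $\pi_0\cdots\pi_{m-1}$, so $C\neq0$. But $\psi_0(-a_m)>0>\psi_1(-a_m)$, which contradicts $\Pi\in D$.

So no $\pi_m$ vanishes. Therefore $R_n\neq0$, and $Q_{(m^n)}\neq 0$ for all $m$. If some $Q_\lambda$ were zero, then Eq. \eqref{pieri} and nonnegativity would force $Q_\mu=0$ for all $\mu\supset\lambda$. This fails for $\mu=(m^n)$ with $m$ large.
\end{proof}

\begin{lemma}\label{approx:lem}
For every $L\geq n$, the domain $D$ lies in the closure of $U_L$.
\end{lemma}
\begin{proof}
Let $\Pi\in D$. In case (b) of Lemma \ref{alt:lem} we have $\Pi\in U_L$. In case (a), by induction on $n$, we can approximate $\Pi^-$ by a polynomial $\tilde\Pi$ in the set $U_{L-1}$ for rank $n-1$ and parameter $\alpha+1$. That set is open, so we may assume that $\tilde\Pi(-a_0)\neq0$. Consider $(u+a_0+t)\tilde\Pi$ for small real $t$. At $t=0$, the numbers $\pi_1,\ldots,\pi_{L-1}$ are positive, and so are the $r_{j,m}$ with $j<n$ and level at most $L$. They remain so for small $t$. Choosing the sign of $t$ so that $\pi_0>0$ makes $r_{n,1},\ldots,r_{n,L}$ positive as well.
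\end{proof}

\subsection{Difference equation}
For a node $(j,m)$ define the rational functions
\begin{equation*}
z_{j,m}:=\frac{r_{j,m}}{r_{j-1,m-1}},\qquad
h_{j,m}:=\frac{z_{j,m+1}}{z_{j,m}},\qquad
v_{j,m}:=\frac{z_{j+1,m}}{z_{j,m}}\quad (j<n).
\end{equation*}
We also put $h_{1,0}:=z_{1,1}$, $h_{j,0}:=0$ for $j>1$, and $v_{0,m}=v_{n,m}:=0$. Note that the values $z_{j,1}=Q_{(1^j)}$ are affine coordinates for $\Pi$.

\begin{lemma}\label{toda:lem}
At every node $(j,m)$ of level $l$,
\begin{equation}\label{toda}
h_{j,m}+v_{j,m}-h_{j,m-1}-v_{j-1,m}=a_l-a_{l-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $A_{j,m}:=Q_{(m+1,m^{j-1})}/r_{j,m}$ and $B_{j,m}:=Q_{(m^j,1)}/r_{j,m}$, with $B_{n,m}:=0$. Clearly $A_{1,m}=h_{1,m}$ and $B_{j,1}=v_{j,1}$.

For $j\geq2$, apply Eq. \eqref{plucker} to $K=\{0,\ldots,n-j-1\}\cup\{l+1,\ldots,l+j-2\}$ and $n-j<l<l+j-1<l+j$. This gives
\begin{equation*}
A_{j,m}-A_{j-1,m}=\frac{r_{j-1,m-1}\,r_{j,m+1}}{r_{j,m}\,r_{j-1,m}}=h_{j,m}.
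\end{equation*}
For $m\geq2$ and $j<n$, apply it to $K=\{0,\ldots,n-j-2\}\cup\{l,\ldots,l+j-2\}$ and $n-j-1<n-j<l-1<l+j-1$. This gives
\begin{equation*}
B_{j,m}-B_{j,m-1}=\frac{r_{j-1,m-1}\,r_{j+1,m}}{r_{j,m}\,r_{j,m-1}}=v_{j,m}.
\end{equation*}
The Pieri formula \eqref{pieri} for $\lambda=(m^j)$ evaluates $A_{j,m}+B_{j,m}$, and so it reads
\begin{equation*}
\sum_{i=1}^jh_{i,m}+\sum_{k=1}^mv_{j,k}=z_{1,1}+\sum_{i=1}^j\sum_{k=1}^m(a_{k+n-i}-a_{k+n-i-1}).
\end{equation*}
Taking first differences in both $j$ and $m$ yields Eq. \eqref{toda}.
\end{proof}

For $y,y'\in(0,\infty)^n$ put
\begin{equation*}
\operatorname{dist}(y,y'):=\max_{1\leq j\leq n}\Bigl|\log\frac{y'_j}{y'_{j-1}}-\log\frac{y_j}{y_{j-1}}\Bigr|\qquad (y_0=y'_0=1).
\end{equation*}
Below, a prime on $z$, $h$ or $v$ means evaluation at a second polynomial $\Pi'$.

\begin{lemma}\label{max:lem}
For $\Pi,\Pi'\in U_L$ and every node of level at most $L$,
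\begin{equation}\label{max}
\bigl|\log(z'_{j,m}/z_{j,m})\bigr|\leq\operatorname{dist}\bigl(R^L(\Pi),R^L(\Pi')\bigr).
\end{equation}
The map $R^L$ is a homeomorphism from $U_L$ onto $(0,\infty)^n$.
\end{lemma}
\begin{proof}
The right side of Eq. \eqref{max} is the maximum of the left side over the nodes of level $L$. Suppose the inequality fails. After interchanging $\Pi$ and $\Pi'$ if necessary, the maximum of $z'/z$ over the nodes of level at most $L$ exceeds $1$ and is not attained at level $L$. Among the nodes attaining it, choose $(j,m)$ of largest level. Then
\begin{equation*}
h'_{j,m}<h_{j,m},\qquad v'_{j,m}\leq v_{j,m},\qquad h'_{j,m-1}\geq h_{j,m-1},\qquad v'_{j-1,m}\geq v_{j-1,m}.
\end{equation*}
Equation \eqref{toda} at $(j,m)$ involves only nodes of level at most $L$, so it holds at both $\Pi$ and $\Pi'$. This is a contradiction.

Since the $z_{j,1}$ determine $\Pi$, the map $R^L$ is injective on $U_L$. By invariance of domain it is open. Suppose that $\Pi_\nu\in U_L$ and that $R^L(\Pi_\nu)$ converges in $(0,\infty)^n$. By Eq. \eqref{max}, the values $z_{j,m}(\Pi_\nu)$ at nodes of level at most $L$ stay in a compact subset of $(0,\infty)$. Each $r_{j,m}$ is a product of values of $z$ at nodes of its own level, so a subsequence of $\Pi_\nu$ converges in $U_L$. The image of $U_L$ is therefore nonempty, open and closed in $(0,\infty)^n$.
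\end{proof}

\subsection{Injectivity}
To let $L\to\infty$ in Eq. \eqref{max} on the walls, we need the rate at which $R_j^L$ tends to zero there. The argument uses the classical block structure of singular Hankel forms (cf. \cite{gra}). Put $\varepsilon_L:=\sum_{m\geq L}a_m^{-1}$.

Let $\langle f\rangle$ denote the coefficient of $u^{n-1}$ in the remainder of $f$ modulo $\Pi$. Equivalently, it is the sum of the residues of $f/\Pi$ at the roots of $\Pi$. The functional $f\mapsto\langle u^cf\rangle$ vanishes on $u^t$ for $t<n-1-c$ and equals $1$ on $u^{n-1-c}$. Hence
\begin{equation}\label{hankel}
[1,\ldots,u^{n-j-1},f,\ldots,u^{j-1}f]=\pm\det\bigl(\langle u^{c+d}f\rangle\bigr)_{0\leq c,d<j}.
\end{equation}

\begin{lemma}\label{asym:lem}
Suppose that $R_i\neq0$, $R_{i+k}\neq0$ and $R_{i+1}=\cdots=R_{i+k-1}=0$ at $\Pi$. Then, for $0<s<k$ and $L\to\infty$,
\begin{equation*}
|R^L_{i+s}|\sim C_{k,s}\,\varepsilon_L^{\,s(k-s)}\,|R_i|^{1-s/k}\,|R_{i+k}|^{s/k},
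\end{equation*}
where $C_{k,s}>0$ depends only on $k$ and $s$.
\end{lemma}
\begin{proof}
By Eq. \eqref{hankel}, $\pm R_j$ is the Gram determinant of the form $(f_1,f_2)\mapsto\langle gf_1f_2\rangle$ on the polynomials of degree less than $j$. As $R_i\neq0$, there is a monic polynomial $P$ of degree $i$ with $\langle gu^tP\rangle=0$ for $t<i$. Let $t_0$ be the least $t$ with $\langle gu^tP\rangle\neq0$, and call this value $\eta$. Since $R_{i+k}\neq0$, such a $t_0$ exists and $t_0<i+k$.

In the basis $1,\ldots,u^{i-1},P,\ldots,u^{t_0-i}P$ the Gram matrix is block diagonal. Its second block is antitriangular with $\eta$ on the antidiagonal. So $|R_{t_0+1}|=|R_i||\eta|^{t_0+1-i}\neq0$, and therefore
\begin{equation}\label{eta}
t_0=i+k-1,\qquad |R_{i+k}|=|R_i|\,|\eta|^k.
\end{equation}

Write $\varepsilon=\varepsilon_L$. For $|u|<a_L$ we have $\psi_L/\psi_L(0)=g\sum_{t\geq0}\sigma_t(-u)^t$, where $\sigma_t$ is the complete symmetric function of degree $t$ in $a_L^{-1},a_{L+1}^{-1},\ldots$. Here $0\leq\sigma_t\leq\varepsilon^t$. Also $\sigma_t\sim\varepsilon^t/t!$ for fixed $t$, because $a_L\varepsilon\to\infty$. For a fixed entire function $f$, the numbers $\langle u^tf\rangle$ grow at most exponentially in $t$.

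Now $\pm R_{i+s}^L$ is the Gram determinant for the weight $\psi_L/\psi_L(0)$ in the basis $1,\ldots,u^{i-1},P,\ldots,u^{s-1}P$. The upper left $i\times i$ block converges to a matrix with determinant $\pm R_i$. The entries pairing $1,\ldots,u^{i-1}$ with $u^cP$ are $O(\varepsilon^{k-c})$. The entry pairing $u^cP$ with $u^dP$ is
\begin{equation*}
(-\varepsilon)^{k-1-c-d}\Bigl(\frac{\eta}{(k-1-c-d)!}+o(1)\Bigr),
\end{equation*}
where $1/t!:=0$ for $t<0$. Passing to the Schur complement changes this entry by $O(\varepsilon^{2k-c-d})$, which is negligible. Hence
\begin{equation*}
|R_{i+s}^L|=\varepsilon^{s(k-s)}\bigl(C_{k,s}|R_i||\eta|^s+o(1)\bigr),
\end{equation*}
where $C_{k,s}$ is the absolute value of $\det\bigl(1/(k-1-c-d)!\bigr)_{0\leq c,d<s}$. By Aitken's determinant formula, $(s(k-s))!\,C_{k,s}$ counts the standard tableaux of shape $((k-s)^s)$, so $C_{k,s}>0$. Eliminating $\eta$ by Eq. \eqref{eta} completes the proof.
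\end{proof}

We can now show that \emph{$R$ is injective on $D$}. Let $\Pi,\Pi'\in D$ have the same image. If $R_n=0$, then $\pi_0$ vanishes at both points by Lemma \ref{alt:lem}(b), and $\Pi=\Pi'$ by Lemma \ref{alt:lem}(a) and induction on $n$. If $R_n>0$, then both points lie in every $U_L$, and
\begin{equation*}
R_j^L(\Pi')/R_j^L(\Pi)\to1\qquad (j=1,\ldots,n).
\end{equation*}
This is clear when $R_j\neq0$, and it follows from Lemma \ref{asym:lem} when $R_j=0$. So Eq. \eqref{max} gives $z'_{j,1}=z_{j,1}$ for all $j$, that is, $\Pi'=\Pi$.

\subsection{The open orthant}\label{open:sec}
Let $D^+$ be the set of points of $D$ at which all $R_j$ are positive. We claim that \emph{$D^+$ is dense in $D$}.

Let $\mathcal{B}$ be a closed ball centered at $\Pi\in D$. By injectivity and compactness, there is $\delta>0$ such that $|R-R(\Pi)|>\delta$ on $D\cap\partial\mathcal{B}$. Choose $y\in(0,\infty)^n$ with $|y-R(\Pi)|<\delta$. By Lemma \ref{approx:lem} there are $\Pi_L\in U_L$ converging to $\Pi$. By Lemma \ref{max:lem}, the segment from $R^L(\Pi_L)$ to $y$ lifts to a path in $U_L$ that starts at $\Pi_L$.

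If this path met $\partial\mathcal{B}$ for infinitely many $L$, then Eq. \eqref{limitpoint} would give a point of $D\cap\partial\mathcal{B}$ at which $|R-R(\Pi)|\leq\delta$. So for large $L$ the endpoint of the path lies in $\mathcal{B}$. Any limit point of these endpoints lies in $D\cap\mathcal{B}$ and is mapped to $y$ by $R$. This proves the claim.

Next, \emph{$R(D^+)=(0,\infty)^n$}. At $x=0$ the dual Jacobi-Trudi formula identifies $R_j$ with the Schur function of shape $(j^{n-j})$ in $a_0^{-1},a_1^{-1},\ldots$. This is positive, so $x=0$ belongs to $D^+$. Given $y\in(0,\infty)^n$, let $\Pi_L\in U_L$ solve $R^L(\Pi_L)=y$. Comparing with $x=0$ in Eq. \eqref{max} shows that $\Pi_L$ is bounded. Any limit point lies in $D$ and is mapped to $y$.

\subsection{Properness}\label{proper:sec}
We show that \emph{$|R|\to\infty$ as $X:=\max_i|x_i|\to\infty$ in $D$}. By density it suffices to consider $\Pi\in D^+$.

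We first bound the real parts of the $x_i$, using the variation diminishing property of totally positive matrices. For $J=\{l_0<\cdots<l_n\}$ we have
\begin{equation*}
\sum_{t=0}^n(-1)^t\,p(J\setminus\{l_t\})\,\psi_{l_t}\equiv0\pmod{\Pi},
\end{equation*}
and all these minors are positive. So for $\zeta\in\mathbb{C}$ the sequence $\operatorname{Re}(\zeta\psi_l(u_i))$, $l\geq0$, changes sign at most $n-1$ times. The nonzero numbers $\psi_l(u_i)$ turn about the origin in one direction, in steps $|\arg(u_i+a_l)|\leq\pi$. Taking $\zeta$ generic, we conclude that
\begin{equation*}
\sum_{m\geq0}|\arg(u_i+a_m)|\leq n\pi .
\end{equation*}
Let $\phi:=\frac12|\arg u_i|$ be the angle between $x_i$ and the imaginary axis. Every term with $a_m\leq|u_i|$ is at least $\phi$, and there are at least $|x_i|-\alpha$ such terms. Hence
\begin{equation}\label{strip}
|\operatorname{Re}x_i|\leq|x_i|\phi\leq(n+\alpha/2)\pi .
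\end{equation}

For large $X$ it follows that $\max_i|\operatorname{Im}x_i|\geq X/2$. We can then find $Y\geq0$ and a factorization $\Pi=\Pi_1\Pi_2$, with $k:=\deg\Pi_1\geq1$, such that
\begin{equation*}
|\operatorname{Im}x_i|\geq Y+\frac{X}{2n}\ \text{at the roots of}\ \Pi_1,\qquad
|\operatorname{Im}x_i|\leq Y\ \text{at the roots of}\ \Pi_2.
\end{equation*}
Let $\Omega_1$ and $\Omega_2$ be the unions of the closed unit discs in the $u$-plane about these two sets of roots. They are disjoint for large $X$, and $|\Pi|\geq1$ on their boundaries. By Eqs. \eqref{g} and \eqref{strip} and Stirling's formula,
\begin{equation*}
|g|^{-1}\leq X^{O(1)}e^{-\pi(Y+X/(2n))}\ \text{on}\ \Omega_1,\qquad |g|\leq X^{O(1)}e^{\pi Y}\ \text{on}\ \Omega_2,
\end{equation*}
with constants depending only on $n$ and $\alpha$.

Split the matrix $\bigl(\langle u^{c+d}g\rangle\bigr)_{0\leq c,d<k}$ as $G_1+G_2$, where $G_1$ and $G_2$ collect the residues in $\Omega_1$ and $\Omega_2$. Integration over $\partial\Omega_2$ gives $\|G_2\|\leq X^{O(1)}e^{\pi Y}$. Furthermore $G_1=HM$. Here $M$ is the matrix of multiplication by $g/\Pi_2$ modulo $\Pi_1$, and $H$ is the matrix of residue sums of $u^{c+d}/\Pi_1$. The matrix $H$ has determinant $\pm1$ and entries bounded by $X^{O(1)}$. The inverse $M^{-1}$ is multiplication by $\Pi_2/g$, and can be estimated by Cauchy's formula on $\partial\Omega_1$. This gives
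\begin{equation*}
\|G_1^{-1}\|\leq X^{O(1)}e^{-\pi(Y+X/(2n))}.
\end{equation*}
Thus $G_1^{-1}$ and $G_1^{-1}G_2$ both tend to zero. By Eq. \eqref{hankel}, $|R_k|=|\det(G_1+G_2)|\to\infty$.

\subsection{Conclusion}
The map $R:D\to[0,\infty)^n$ is continuous, injective and proper. It is therefore a homeomorphism onto a closed set. That set contains $(0,\infty)^n$ by Section \ref{open:sec}, which proves (i).

By (i) and invariance of domain, $D^+$ is a connected open subset of $\mathbb{R}^n$. Conversely, $R$ maps the interior of $D$ onto an open subset of $\mathbb{R}^n$, which must lie in $(0,\infty)^n$. So $D^+$ is the interior of $D$. It equals $D\cap\{R_1\cdots R_n\neq0\}$, so it is also closed in $\{R_1\cdots R_n\neq0\}$. Since $D^+$ is dense in $D$ and contains $x=0$, this proves (ii).

By Eq. \eqref{shift}, the open set $D^+$ lies in $D_n(\alpha+1)$, and hence in its interior. Iterating, we see that the inequalities \eqref{test} hold on $D^+$ for all $m\geq0$.

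Conversely, assume these inequalities for $0\leq m<m_0:=\lfloor\|x\|^2\rfloor+2$. We show by downward induction that $Q_\lambda(x;\alpha+m)>0$ for all $\lambda$ and $0\leq m\leq m_0$. The case $m=m_0$ is Remark \ref{large}. After renaming $\alpha$, it suffices to describe the step from $m=1$ to $m=0$. We have $R_n(x;\alpha)=a_0^{-n}\pi_0R_n(x;\alpha+1)$ and $R_n(x;\alpha+1)\geq0$, so $\pi_0>0$. By Eq. \eqref{shift}, $p(I)>0$ whenever $0\notin I$. Since $R_j(x;\alpha)>0$, we also have $r_{j,N-n+1}>0$ for all $j$ and all large $N$. Lemma \ref{fekete:lem} now gives $p(I)>0$ for all $I$, which completes the induction. Hence $x\in D^+$, and (iii) follows. \qed

\section{Domain of positivity for spaces of rank two}\label{sec5}
Now let $n=2$ and let $\tau>0$ be arbitrary. This covers the groups $SO(k,2)$, $Sp(2,\mathbb{R})$, $SO^*(8)$, $SO^*(10)$ and $E_{6(-14)}$, in addition to $U(p,2)$. By Eq. \eqref{shift},
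\begin{equation}\label{tworow}
Q_{(l+m,m)}(x;\alpha)=\pi_0\cdots\pi_{m-1}\,Q_{(l)}(x;\alpha+m).
\end{equation}
Okounkov's combinatorial formula \cite{oko,koo} gives
\begin{equation}\label{onerow}
Q_{(l)}(x;\alpha)=\sum_{k=0}^l\frac{l!\,(\tau)_k(\tau)_{l-k}}{k!\,(l-k)!\,(\tau)_l}\,(\alpha\pm x_2)_k\,(\alpha+\tau+k\pm x_1)_{l-k}.
\end{equation}
Here $(\cdot)_k$ is the rising factorial, and $\pm$ indicates a product over both signs. Following Sahi and Zhang \cite{sah-zha}, we consider the limit of a long row, which is governed by the series
\begin{equation*}
F(x;\alpha):=\sum_{k\geq0}\frac{(\tau)_k\,(\alpha\pm x_2)_k}{k!\,\Gamma(\alpha+\tau+k\pm x_1)} .
\end{equation*}

\begin{theorem}\label{rank2:thm}
Let $n=2$ and $\alpha,\tau>0$, and let $\Pi$ be real. Then $x\in D$ if and only if $x_1^2+x_2^2\leq\rho_1^2+\rho_2^2$ and
\begin{equation*}
\pi_m\geq0,\qquad F(x;\alpha+m)\geq0
\end{equation*}
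for every integer $0\leq m\leq\|x\|^2+1$ such that $\pi_0\cdots\pi_{m-1}\neq0$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{rowlimit}
\lim_{l\to\infty}\frac{Q_{(l)}(x;\alpha)}{\Gamma(\alpha+\tau+l)^2}=F(x;\alpha).
\end{equation}
Take the factor $\Gamma(\alpha+\tau+l\pm x_1)\sim\Gamma(\alpha+\tau+l)^2$ out of Eq. \eqref{onerow}, and note that
\begin{equation*}
(\alpha\pm x_2)_k/\Gamma(\alpha+\tau+k\pm x_1)=O(k^{-2\tau}).
\end{equation*}
The terms with $k\leq l/2$ are $O(k^{-\tau-1})$ uniformly in $l$, and they converge to the terms of $F$. The remaining terms contribute $O(l^{-\tau})$ in total. This proves Eq. \eqref{rowlimit}. The necessity of the conditions follows from Eqs. \eqref{tworow} and \eqref{rowlimit}, together with $Q_{(1)}=\rho_1^2+\rho_2^2-x_1^2-x_2^2$.

For sufficiency, put $m_0:=\lfloor\|x\|^2\rfloor+2$. The estimate \eqref{angle} at $\alpha+m_0$, applied to Eq. \eqref{onerow} and to $\pi_m$, shows that $Q_{(l)}(x;\alpha+m)>0$ and $\pi_m>0$ for all $m\geq m_0$. Let $m_1$ be the least $m$ with $\pi_m=0$, and let $m_1=m_0$ if there is none. By Eq. \eqref{tworow}, it is enough to prove that $Q_{(l)}(x;\alpha+m)\geq0$ for all $l$ and all $0\leq m\leq m_1$.

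For $l\geq1$, the Pieri formula \eqref{pieri} reads
\begin{equation}\label{rec}
d_l\,Q_{(l)}(x;\alpha+m)=Q_{(l+1)}(x;\alpha+m)+c_l\,\pi_m\,Q_{(l-1)}(x;\alpha+m+1),
\end{equation}
with $c_l>0$ and $d_l:=(\alpha+m+\tau+l)^2+(\alpha+m)^2-x_1^2-x_2^2$. By assumption, $Q_{(1)}(x;\alpha+m)=d_0\geq0$ and $d_l>0$ for $l\geq1$. If $\pi_m=0$, then $Q_{(l)}(x;\alpha+m)=d_0\cdots d_{l-1}\geq0$. The claim therefore holds at $m=m_1$, whether or not $m_1=m_0$.

Suppose that it holds at $m+1$ for some $m<m_1$. By Eq. \eqref{rec}, the sequence
\begin{equation*}
Q_{(l)}(x;\alpha+m)/(d_1\cdots d_{l-1})\qquad (l\geq1)
\end{equation*}
is nonincreasing. By Eq. \eqref{rowlimit}, its limit is a positive multiple of $F(x;\alpha+m)$, which is nonnegative. So the claim holds at $m$, and the theorem follows by downward induction.
\end{proof}

\begin{remark}
Theorem \ref{main:thm}(ii) does not extend to $\tau>1$. For $\alpha+1<x_1\leq\alpha+\tau$, the point $(x_1,\alpha)$ belongs to $D$ by Theorem \ref{rank2:thm}. Near such a point $\pi_1<0$, so the conditions $\pi_0\geq0$ and $\pi_0\pi_1\geq0$ confine $D$ to the line $\pi_0=0$.
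\end{remark}

\end{document}
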